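\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\begin{document}

\title{Exact Solvability of the General Lorenz System and the Sixth Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lorenz system whose three coefficients are arbitrary analytic functions of time, and we determine when it can be solved explicitly. A normal form is derived and all invariant algebraic surfaces are found. Three differential conditions on the coefficients are shown to be necessary and sufficient for the Painlev\'e property. They are also necessary and sufficient for the general solution to be expressible through first-order equations, linear equations and Painlev\'e transcendents. They define a five-parameter family, whose generic member is integrated by the sixth Painlev\'e equation.
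\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Lorenz model \cite{L63} is a standard example of deterministic chaos. It describes both thermal convection and the single-mode laser \cite{H75}, and in both settings the parameters may be varied in time. This leads to the general Lorenz system
\begin{equation}\label{lor}
\dot x=a(t)(y-x),\qquad \dot y=r(t)x-y-xz,\qquad \dot z=xy-b(t)z .
\end{equation}

Much is known for constant coefficients. With $a\neq0$, the Painlev\'e test is passed only at $(a,b,r)=(1/2,1,0)$, $(1,2,1/9)$ and $(1/3,0,r)$. These cases are solved by elliptic functions and by the Painlev\'e equations $P_{II}$ and $P_{III}$, respectively \cite{S82,TW81}; see also \cite{YC04,Sa07}. Six families of time-dependent integrals were found \cite{S82,K83}, and Llibre and Zhang \cite{LZ02} and Swinnerton-Dyer \cite{SD02} classified the invariant algebraic surfaces. Elliptic solutions were classified by Kudryashov \cite{Ku15}, and further reductions appear in \cite{BAB17}.

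Bougoffa and Bougouffa \cite{BB14} asked which functions $a(t)$, $b(t)$, $r(t)$ allow (\ref{lor}) to be solved explicitly, and gave two sufficient conditions. The first has constant coefficients with $b=2a$. The second has $a=ce^t/(1-ce^t)$, $b=3a+1$ and a special $r(t)$. Each yields the solutions lying on one invariant surface. We know of no earlier necessary and sufficient condition for variable coefficients.

In this work we give such a condition for the general solution. It consists of the three equations (\ref{P}) below. When they hold we integrate the system, generically by $P_{VI}$, which does not occur among the constant-coefficient cases. When they fail we prove that almost no solution has a closed form. We also extend the classification of \cite{LZ02,SD02} to arbitrary analytic coefficients, and we embed both results of \cite{BB14} in a family with $a(t)$ arbitrary.

Section \ref{s2} sets up the normal form and section \ref{s3} finds the invariant surfaces. Section \ref{s4} treats the movable singularities, and section \ref{s5} constructs the exact solutions. Section \ref{s6} deals with invariant curves. The main theorem is proved in section \ref{s7}, and the last section discusses its consequences and limits.

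\section{Passage to a normal form}\label{s2}

Throughout, $a,b,r$ are holomorphic in a disc $\Delta$ of the complex $t$-plane, and $a$ has no zero there. We put
\begin{eqnarray}
\mu=2a-b+\frac{\dot a}{a},\qquad \nu=1-b,\qquad n=a+\frac{\nu}{3},\qquad h=n-\frac{\mu}{3},\\
\rho=a(r-1)+\dot n+n(2n-\mu),\qquad \chi=\dot\rho+(2a-\mu)\rho .
\end{eqnarray}
Since $3h=a+1-\dot a/a$, the first two equations of (\ref{lor}) give $\ddot x=-3h\dot x+a(r-1-z)x$. In the variables
\begin{equation}\label{vw}
v=ay+\frac{\nu}{3}x,\qquad w=\rho-az+\frac12x^2,
\end{equation}
the system therefore reads
\begin{eqnarray}
\dot x=v-nx,\nonumber\\
\dot v=(\mu-2n)v+\left(w-\frac12x^2\right)x,\\
\dot w=(\mu-2a)w-\frac{\mu}{2}x^2+\chi .\nonumber
\end{eqnarray}
Let $f=\exp(-\int h\,dt)$ and $\tau=\int f\,dt$, and let a prime denote $d/d\tau=f^{-1}d/dt$. Substituting $x=2ifX$, $v=2if^2Y$ and $w=f^2W$, we obtain the normal form
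\begin{eqnarray}
X'=Y-\frac m2X,\nonumber\\
Y'=\frac m2Y+X(2X^2+W),\label{N}\\
W'=AW+3mX^2+C,\nonumber
\end{eqnarray}
where
\begin{equation}
m=\frac{2\mu}{3f},\qquad A=\frac{\mu+2\nu}{3f},\qquad C=\frac{\chi}{f^3}.
\end{equation}
It is invariant under the reflection $(X,Y,W)\mapsto(-X,-Y,W)$. We shall also use
\begin{eqnarray}
j=2m-A=\frac{3\mu-2\nu}{3f},\qquad k=2A-m=\frac{4\nu}{3f},\\
Q=(A-m)m-m',\qquad Q_1=k'-(m+j)k .
\end{eqnarray}
Note that $2j+k=3m$, and that $Q_1=-2(j'+Aj)$ when $Q\equiv0$.

The solvability conditions will turn out to be
\begin{equation}\label{P}
\fl \dot\mu=\left(\frac{\nu}{3}-a\right)\mu,\qquad
\dot\nu=(2\mu-\nu-a)\nu,\qquad
\dot\chi=\left(2\mu-\frac{5\nu}{3}-3a\right)\chi .
\end{equation}
Because $\dot f=-hf$, these three equations are equivalent, respectively, to
\begin{equation}\label{PN}
Q\equiv0,\qquad Q_1\equiv0,\qquad C'=jC .
\end{equation}

Finally, $K_0$ denotes the countable field generated over $\mathbb{Q}$ by $i,a,b,r,f$ and their derivatives. The letter $K$ denotes a differential field containing $K_0$.

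\section{Invariant surfaces of the Lorenz equations}\label{s3}

The system (\ref{N}) extends the derivation of $K$ to $K[X,Y,W]$. An invariant algebraic surface, which may move with time, is the zero set of a \emph{Darboux polynomial}. This is a polynomial $F\notin K$ with $F'=\lambda F$ for some polynomial $\lambda$. As in \cite{LZ02}, we work with weighted degrees.

Give $X,Y,W$ the weights $1,2,2$. Differentiation raises the weight by at most one, so $\lambda=\lambda_0+\lambda_1X$ with $\lambda_0,\lambda_1\in K$. The product of $F$ and its reflection is even, that is, invariant under the reflection, and has cofactor $2\lambda_0$. It is thus enough to find the even $F$ with $\lambda\in K$. Put
\begin{equation}
u=X^2,\qquad p=XY,\qquad H=Y^2-X^4-WX^2 .
\end{equation}
Then $p^2=u(u^2+Wu+H)$ and
\begin{equation}\label{upH}
\fl u'=2p-mu,\qquad p'=3u^2+2Wu+H,\qquad H'=mH+(jW-C)u .
\end{equation}

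Assume first that $m\not\equiv0$, and define
\begin{equation}\label{I}
I=H-cW^2+\delta W,\qquad c=\frac{j}{6m},\qquad \delta=\frac{C}{3m}.
\end{equation}
The terms containing $u$ cancel in $I'$, leaving
\begin{equation}\label{Ip}
\fl I'=mI+\delta C-LW^2+MW,\qquad L=c'+kc,\qquad M=\delta'+(k-2m)\delta .
\end{equation}
The monomials $u^\alpha p^\epsilon W^\beta I^\gamma$ with $\epsilon\in\{0,1\}$ form a basis of the even polynomials. We now give $u,p,W,I$ the new degrees $2,3,1,2$. In top degree $p^2=u^3$, so top parts can be viewed in $K[\theta^2,\theta^3,W,I]$, with $u=\theta^2$ and $p=\theta^3$. By (\ref{upH}) and (\ref{Ip}), differentiation raises the degree by at most one, and the part that raises it is
\begin{equation}
D=\theta^2(\partial_\theta+3m\,\partial_W).
\end{equation}
A polynomial annihilated by $D$ has the form $\Psi(W-3m\theta,I)$. Our ring has no terms linear in $\theta$, so $\Psi$ cannot depend on its first argument. Hence the kernel of $D$ is $K[I]$.

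Write $F=\Phi(I)+F_1$, where no pure power of $I$ (including $1$) occurs in $F_1$. By (\ref{Ip}), $F_1'-\lambda F_1$ lies in $K[W,I]$. If $F_1\neq0$, however, the top part of $F_1'-\lambda F_1$ is $D$ applied to the top part of $F_1$, which is a nonzero multiple of $\theta^2$. Thus $F=\Phi(I)$. The coefficients of $W^2$ and $W$ in $F'=\lambda F$ now give $L=M=0$. Conversely, if $L=M=0$, then $I-\iota$ is a Darboux polynomial for each solution of $\iota'=m\iota+\delta C$.

In the original variables, $L=M=0$ reads
\begin{equation}\label{LM}
\frac{d}{dt}\frac{\nu}{\mu}=\frac{2\nu(3\mu-2\nu)}{3\mu},\qquad
\frac{d}{dt}\frac{\chi}{\mu}=2(\mu-\nu-a)\frac{\chi}{\mu},
\end{equation}
and $\mathcal I=-4f^4I$ satisfies
\begin{equation}\label{calI}
\fl \mathcal I=v^2+(az-\rho)^2-\frac{2w(\nu w+3\chi)}{3\mu},\qquad
\dot{\mathcal I}=2(\mu-2n)\mathcal I-\frac{2\chi^2}{\mu}.
\end{equation}
If $Q\equiv0$, then $L=-Q_1/(12m)$ and $M=(C'-jC)/(3m)$, so that (\ref{LM}) is equivalent to (\ref{P}).

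Assume next that $m\equiv0$, so that $W'=AW+C$ and $H'=-W'u$. If $W'\neq0$, we move $W$ into the field of coefficients and give $u,p,H$ the degrees $2,3,1$. Now $D=\theta^2(\partial_\theta-W'\partial_H)$, and by the same reasoning its kernel is the coefficient field. Differentiation thus raises the degree of every even polynomial outside this field, and no such polynomial satisfies $F'=\lambda F$. This applies whether $W$ is an indeterminate or an element of $K$. If $A\equiv C\equiv0$, the same argument works over $K(W,H)$ with $D=\theta^2\partial_\theta$. We have proved the following.

\begin{lemma}\label{L1}
(a) Let $\mu\not\equiv0$. A Darboux polynomial exists over some $K$ if and only if (\ref{LM}) holds. In that case every Darboux polynomial divides a polynomial in $I$, and (\ref{calI}) gives a first integral by quadratures. If $Q\equiv0$, then (\ref{LM}) is equivalent to (\ref{P}).

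(b) Let $\mu\equiv0$. Every Darboux polynomial divides a polynomial in $W$, unless $\nu\equiv\chi\equiv0$. In that case it divides a polynomial in the first integrals $W$ and $H$. If $W$ is a given element of $K$ with $W'\neq0$, the planar system for $(X,Y)$ has no Darboux polynomial.
\end{lemma}

For constant coefficients, (\ref{LM}) gives either $b=1$ with $a=1$ or $r=0$, or else $b=6a-2$ with $a=1$, $a=1/3$ or $r=2a-1$. Together with $b=2a$ these are the six known families, so five of them are instances of the single formula (\ref{calI}). For variable coefficients an arbitrary function remains. For example, the first equation of (\ref{LM}) holds for any $a(t)$ if $b=1$ or $b=6a-2+3\dot a/a$, and the second is then a linear equation for $r$.

\section{Treatment of the movable singularities}\label{s4}

We say that (\ref{lor}) has the \emph{Painlev\'e property} if every solution that can be continued along a closed path in $\Delta$ returns to its initial germ. To test this we use coordinates adapted to a pole, as Sasano did for constant coefficients \cite{Sa07}, together with Painlev\'e's small-parameter method \cite{Ince}. The substitution
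\begin{equation}\label{RS}
\fl Y=X^2+\frac32mX+R,\qquad W=3mX+S+2R+q,\qquad q=\frac34(m^2+2m'),
\end{equation}
turns (\ref{N}) into
\begin{eqnarray}
X'=X^2+mX+R,\nonumber\\
R'=SX-mR,\label{XRS}\\
S'=(3Q-2S)X+AS+kR+B,\nonumber
\end{eqnarray}
where $B=C+Aq-q'$. When $Q\equiv0$ we also put $U=SX$ and $Z=X(U-kR-B)$. Then $R'=U-mR$ and
\begin{eqnarray}
U'=-Z+(A+m)U+RU/X,\label{U}\\
Z'=-(Q_1R+Q_0)X+(m+j)Z+R(U+Z/X),\label{Z}
\end{eqnarray}
where $Q_0=B'-jB$. If $Q\equiv Q_1\equiv0$, then $q=3mk/4$, $B=C-jq$ and $(jq)'=j^2q$, whence $Q_0=C'-jC$. So (\ref{P}) is equivalent to $Q\equiv Q_1\equiv Q_0\equiv0$.

Now set $\tau=\tau_0+\varepsilon s$ and $X=\tilde X/\varepsilon$. We start from $\tilde X=-1$ at $s=1$ and follow the circle $|s|=1$. If $Q(\tau_0)\neq0$, the limit of (\ref{XRS}) as $\varepsilon\to0$ is
\begin{equation}
\tilde X_s=\tilde X^2,\qquad R_s=S\tilde X,\qquad S_s=(3Q(\tau_0)-2S)\tilde X .
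\end{equation}
It has the solution $\tilde X=-1/s$, $S=\frac32Q(\tau_0)$, $R=-\frac32Q(\tau_0)\log s$. If $Q\equiv0$, we use $(\tilde X,R,Z)$ instead. The limit system then has the solution
\begin{equation}\label{logZ}
\tilde X=-1/s,\qquad R=R_0,\qquad Z=[Q_1(\tau_0)R_0+Q_0(\tau_0)]\log s .
\end{equation}
When (\ref{P}) fails, a logarithm is therefore present for suitable $\tau_0$ and $R_0$. Fix an integer $N$. By continuous dependence, for small $\varepsilon\neq0$ the true solution takes $N+1$ distinct values at $s=1$ during $N$ turns.

These solutions can be placed on a prescribed invariant surface. If $Q\not\equiv0$, choose $\tau_0$ with $mQ\neq0$. Equations (\ref{I}) and (\ref{RS}) give
\begin{equation}
\varepsilon^2I=\left(\frac32Q-S\right)\tilde X^2+O(\varepsilon).
\end{equation}
By the implicit function theorem, a change of order $\varepsilon$ in the initial value of $S$ achieves $I=\iota$. If $m\equiv0$ and $W_0'=AW_0+C$, then $W=2R+O(\varepsilon)$ in the variables $(\tilde X,R,Z)$. So $W=W_0$ is achieved in the same way, with $R_0=W_0(\tau_0)/2$. The coefficient in (\ref{logZ}) is then the value at $\tau_0$ of
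\begin{equation}\label{W2}
\frac12Q_1W_0+Q_0=(A'+A^2)W_0+C'+AC=W_0'' .
\end{equation}
This establishes the next lemma.

\begin{lemma}\label{L2}
Suppose that (\ref{P}) fails. For every $N$ and every subdisc of $\Delta$, there is a nonempty open set of initial points whose solutions have more than $N$ branches in that subdisc. This set can be chosen to meet any given invariant surface $I=\iota$ if $Q\not\equiv0$, and any given invariant surface $W=W_0$ with $W_0''\not\equiv0$ if $\mu\equiv0$.
\end{lemma}

\section{Construction of exact solutions}\label{s5}

We begin with $\mu\equiv0$, that is, $b=2a+\dot a/a$, which is the class introduced in \cite{BB14}. Here
\begin{equation}\label{duf}
X''=2X^3+WX,\qquad W=f^{-2}\left(\rho+c_1e^{-2\int a\,dt}\right),
\end{equation}
where the constant $c_1$ labels the invariant surface $x^2-2az=2c_1e^{-2\int a\,dt}$. Such reductions of damped anharmonic oscillators are well known \cite{ESC89}. The function $W$ equals a constant $c_0$ exactly when
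\begin{equation}\label{rell}
r=1+\frac1a\left(c_0f^2-c_1e^{-2\int a\,dt}-\dot h-2h^2\right).
\end{equation}
Then $H$ is constant, and up to degenerate cases the solutions on this surface are
\begin{equation}\label{cn}
x=2\kappa\Omega f\,\mathrm{cn}(\Omega(\tau-\tau_0),\kappa),\qquad \Omega^2(2\kappa^2-1)=c_0 .
\end{equation}
The function $a(t)$ is arbitrary here. The choice $h\equiv0$ gives Lemma 2 of \cite{BB14}. Constant $a$ with $c_0=c_1=0$ gives $r=1-2(a+1)^2/(9a)$, which is their Lemma 1. (The opposite sign, also listed in the arXiv version of that lemma, does not satisfy (\ref{rell}) for $a>0$.)

If $W$ is a nonconstant linear function of $\tau$, a rescaling turns (\ref{duf}) into $P_{II}$ with parameter zero. Under (\ref{P}), equation (\ref{W2}) gives $W''\equiv0$ for every $c_1$, so all solutions are obtained in one of these two ways.

Now assume (\ref{P}) with $\mu\not\equiv0$. Since $m'=(A-m)m$, $k'=(m+j)k$ and $j'=-Aj$, each of $m,k,j$ vanishes either identically or nowhere. In the generic case $mjk\neq0$ we put
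\begin{equation}
\zeta=\sqrt{\frac{3m}{k}}=\sqrt{\frac{3\mu}{2\nu}},\qquad g=\frac{k\zeta}{2},\qquad T=\frac{1+\zeta}{2}.
\end{equation}
As $\zeta^2-1=2j/k$, the function $T$ is holomorphic in $\Delta$ and omits $0$ and $1$. Moreover,
\begin{equation}
\fl \zeta'=-j\zeta=g(1-\zeta^2),\qquad g'=mg,\qquad (1-\zeta^2)'=-3m(1-\zeta^2),
\end{equation}
and $C=\gamma jg^2$ for a constant $\gamma$. The substitution
\begin{equation}
\fl X=g\sqrt{1-\zeta^2}\,\xi,\qquad Y=g^2\sqrt{1-\zeta^2}\,\eta,\qquad W=g^2(\gamma+4\zeta\sigma)
\end{equation}
brings (\ref{N}) to the form
\begin{equation}\label{top}
\fl \xi'=g\eta,\qquad \eta'=g\xi\left[2(1-\zeta^2)\xi^2+\gamma+4\zeta\sigma\right],\qquad \sigma'=\frac12\zeta'\xi^2 .
\end{equation}
It follows that $(2\sigma-\zeta\xi^2)'=-2g\zeta\xi\eta$, and hence that
\begin{equation}\label{e0}
e_0=\eta^2+(2\sigma-\zeta\xi^2)^2-\xi^4-\gamma\xi^2
\end{equation}
is constant. Also, (\ref{top}) gives $\sigma_T=\xi^2$ and $T(1-T)\sigma_{TT}=\xi\eta$. Multiplying (\ref{e0}) by $\xi^2$, we get
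\begin{equation}\label{sig}
\fl [T(T-1)\sigma_{TT}]^2+\sigma_T[2\sigma-(2T-1)\sigma_T]^2=\sigma_T(\sigma_T^2+\gamma\sigma_T+e_0).
\end{equation}
After multiplication by $\sigma_T$, this is Okamoto's equation
\begin{equation}\label{oka}
\fl \sigma_T[T(T-1)\sigma_{TT}]^2+\{\sigma_T[2\sigma-(2T-1)\sigma_T]+b_1b_2b_3b_4\}^2=\prod_{l=1}^4(\sigma_T+b_l^2)
\end{equation}
with $b_3=b_4=0$, $b_1^2+b_2^2=\gamma$ and $b_1^2b_2^2=e_0$. Every solution of (\ref{oka}) with $\sigma_{TT}\not\equiv0$ is a rational function of $T$, a solution of $P_{VI}$ and its derivative \cite{O87}. In the original variables,
\begin{eqnarray}
x^2=\frac43\mu(3\mu-2\nu)\,\sigma_T,\qquad y=x+\frac{\dot x}{a},\nonumber\\
az=\rho+\frac{x^2}{2}-\frac23\mu\nu(\gamma+4\zeta\sigma),\qquad
\gamma=\frac{9\chi}{2\mu\nu(3\mu-2\nu)}.\label{sol}
\end{eqnarray}
This reduction is analogous to the known relation between $P_{VI}$ and a nonautonomous Euler top \cite{D96}.

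Two cases remain. In each we choose the origin of $\tau$ suitably, put $s=\tau^3$, and denote constants by $\gamma$ and $e_0$. If $k\equiv0$, then $m=2/\tau$, $C=27\gamma\tau^3$, and (\ref{Ip}) gives $I=\delta^2+81e_0\tau^2$. Writing $W=9\gamma\tau^4-18\sigma/\tau^2$, we find from (\ref{N}) that $X^2=-9(s\sigma_s-\sigma)/\tau^2$ and $2XY=-27s\sigma_{ss}$. The relation $p^2=u(u^2+Wu+H)$ becomes
\begin{equation}\label{d1}
(s\sigma_{ss})^2=-4(s\sigma_s-\sigma)\left[\sigma_s^2-\gamma(s\sigma_s-\sigma)+e_0\right].
\end{equation}
If $j\equiv0$, then $m=-1/\tau$, $C=27\gamma$ and $I=81e_0/\tau-\delta^2$. Writing $W=9\gamma\tau+9\sigma/\tau^2$, we find $X^2=-9\tau\sigma_s$ and $2XY=-27s\sigma_{ss}$, so that
\begin{equation}\label{d2}
(s\sigma_{ss})^2=-4\sigma_s\left[(\sigma_s-\gamma)(s\sigma_s-\sigma)+e_0\right].
\end{equation}
Equation (\ref{d1}), and equation (\ref{d2}) after the shift $\sigma\to\sigma+\gamma s/2$, are cases of the equation SD-I.b of Cosgrove and Scoufis \cite{CS93},
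\begin{equation}
\fl (s\sigma_{ss})^2=-4\left[\sigma_s^2(s\sigma_s-\sigma)+A_1(s\sigma_s-\sigma)^2+A_2(s\sigma_s-\sigma)+A_3\sigma_s+A_4\right].
\end{equation}
Its general solution is given algebraically by a solution of $P_V$ and its derivative when $A_1\neq0$, and likewise by $P_{III}$ when $A_1=0$.

We finally check the Painlev\'e property. Let $mjk\neq0$ and $XY\not\equiv0$. Solutions of the Painlev\'e equations continue meromorphically along all paths avoiding the fixed singularities \cite{GLS02}. So $\sigma$, $W$ and $X^2$ are meromorphic in $\Delta$. Away from the poles of $\sigma$, the pair $(X,Y)$ solves a linear system with holomorphic coefficients. At a pole of $\sigma$ of order $d$, equation (\ref{sig}) requires $2d+4=3d+3$, so $d=1$ and $X^2$ has a double pole. Hence $X$ and $Y$ are meromorphic in $\Delta$.

In any other case, suppose that a solution is branched along a closed path. On a smaller disc containing the path, the branching persists under small changes of the initial values of $(m,k,C)$ in (\ref{PN}) and of $(X,Y,W)$. Such a change can make $mjkXY\neq0$, which is a contradiction. We summarize as follows.

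\begin{lemma}\label{L3}
If (\ref{P}) holds, then (\ref{lor}) has the Painlev\'e property, and its general solution is given by the following table.
\begin{center}
\begin{tabular}{lll}
\hline
Case & Solved by & Equations\\
\hline
$\mu\nu(3\mu-2\nu)\neq0$ & $P_{VI}$ & (\ref{sig}), (\ref{sol})\\
$\nu\equiv0$, $\mu\neq0$ & $P_V$, or $P_{III}$ if $\chi\equiv0$ & (\ref{d1})\\
$3\mu\equiv2\nu\neq0$ & $P_{III}$ & (\ref{d2})\\
$\mu\equiv0$, $(\nu,\chi)\neq(0,0)$ & $P_{II}$ & (\ref{duf})\\
$\mu\equiv\nu\equiv\chi\equiv0$ & elliptic functions & (\ref{cn})\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\section{Invariant curves}\label{s6}

For the converse we must control reductions to a first-order equation. Consider a solution of (\ref{N}) for which $K(X,Y,W)$ has transcendence degree one over $K$. We may take $K$ algebraically closed. We assume that (\ref{P}) fails and that $X\neq0$, since $X=0$ gives the line $x=y=0$. Following Nishioka's approach to $P_I$ \cite{N88}, we examine the places of this function field.

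At a place with uniformizer $\pi$, the derivation acts termwise on Laurent series in $\pi$. Call the place \emph{fixed} if $\ord(\pi'/\pi)\ge0$. Then $\ord F'\ge\ord F$ for all $F$. Otherwise call it \emph{moving}, scale the valuation so that $\ord(\pi'/\pi)=-1$, and put $s=(\ord\pi)\,\pi/\pi'$. Then $F'/F=(\ord F)/s$ up to terms of order greater than $-1$, and so
\begin{equation}\label{ord}
\fl \ord F'=\ord F-1\quad\mbox{if }\ord F\neq0,\qquad \ord F'>-1\quad\mbox{if }\ord F=0 .
\end{equation}
In particular, no derivative has order $-1$. We call an element \emph{regular} if its order is nonnegative, and a place \emph{polar} if one of $X,Y,W$ is not regular there.

Consider a moving polar place. If $\ord W<0$, the third equation of (\ref{N}) gives $\ord W=2\ord X+1$. If $X$ and $W$ are regular, the second equation shows that $Y$ is regular too. Hence $\ord X<0$ and $\ord W>2\ord X$. The first two equations then give $\ord X-2=3\ord X$, so $\ord X=-1$, and their leading terms give $X^2\sim s^{-2}$. After a reflection, $X\sim-1/s$. Consequently
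\begin{equation}\label{S2}
\ord(S'+2SX)=\ord S-1\qquad\mbox{whenever }\ord S<2 .
\end{equation}

Suppose that $\alpha=\min(\ord R,\ord S)<0$. The third equation of (\ref{XRS}) gives $\ord(S'+2SX)\ge\min(-1,\alpha)>\alpha-1$, so $\ord S>\alpha=\ord R$. But then $R'$ has smaller order than $SX-mR$, which is impossible. Thus $R$ and $S$ are regular. Since $(S+2R)'-3QX$ is regular, we must have $Q=0$.

Now $S'+2SX$ is regular, so $\ord S\ge1$ by (\ref{S2}). Therefore $U$ and $R'$ are regular, and (\ref{U}) gives $\ord Z>-1$. As $\ord Z'\neq-1$, equation (\ref{Z}) forces $\ord(Q_1R+Q_0)>0$. Because (\ref{P}) fails, this requires $Q_1\neq0$. Put $R_*=-Q_0/Q_1\in K_0$. Then $R-R_*$ has positive order and a regular derivative, so its order is at least one. In summary, a moving polar place requires
\begin{equation}\label{mov}
Q=0,\qquad Q_1\neq0,\qquad \ord S\ge1,\qquad \ord(R-R_*)\ge1 .
\end{equation}

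Consider next a fixed polar place, and put $\omega=X'/X$ and $E=2X^2+W$. The system gives $Y=(\omega+m/2)X$ and
\begin{equation}\label{fix}
\fl E=\omega'+\omega^2+\frac{m'}{2}-\frac{m^2}{4},\qquad
\omega=\frac{2A-3m}{4}+\frac{E'-AE-C}{4X^2}.
\end{equation}
Both $\omega$ and $E$ are regular, so $X$ has a pole and $\omega=(2A-3m)/4+O(X^{-2})$. Suppose that $\omega$ is known modulo $X^{-2N}$ as a polynomial in $X^{-2}$ over $K_0$. Then so are $E$ and $E'$, since $(X^{-2})'=-2\omega X^{-2}$ and differentiation does not lower orders. Equation (\ref{fix}) then determines $\omega$ modulo $X^{-2N-2}$. By induction, $Y$ and $W$ have expansions in $K_0((X^{-1}))$ that are the same at all fixed polar places.

Suppose that there is no moving polar place. Then $E=(\rho-az)/f^2$ is regular everywhere, so $z\in K$ and $\beta=xy=\dot z+bz\in K$. Also $x\notin K$, since otherwise $y=x+\dot x/a\in K$. Differentiating $xy$ gives
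\begin{equation}
\dot\beta=a\beta^2x^{-2}-(a+1)\beta+(r-z)x^2 .
\end{equation}
Hence $\beta=0$, and so $y=0$ and $z=r$.

Suppose instead that there is a moving polar place, and that $m\neq0$. Put
\begin{equation}
\fl V=W-2R_*-q,\qquad G=XV-3mY+\frac92m^2X,\qquad J=V^2-9m^2X^2 .
\end{equation}
As polynomials in $X,Y,W$ over $K_0$, $G$ and $J$ are algebraically independent, since only $G$ contains $Y$. By (\ref{RS}) and (\ref{mov}), $\ord(V-3mX)\ge1$ at a moving polar place with $X\sim-1/s$. Thus $J$ and $G=X(V-3mX)-3mR$ are regular there. As $J$ is even and $G$ is odd, they are regular at all moving polar places.

If a fixed polar place exists, consider the 28 monomials in $G,J$ of degree at most six. Their common expansions at such places contain no power of $X$ above $X^{24}$. Imposing 25 linear conditions over $K_0$ gives a nonzero polynomial $\Phi$ with $\Phi(G,J)=O(X^{-1})$. This function is regular everywhere and has a zero, so $\Phi(G,J)=0$.

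If no fixed polar place exists, then $G,J\in K$. Write $V'=AV+3mX^2+B_*$ with $B_*\in K_0$. Using $Q=0$, we compute
\begin{equation}
J'-2AJ=2B_*V+6mGX .
\end{equation}
If $GJ\neq0$, the point $(X,V)$ lies on this line and on the irreducible conic $V^2-9m^2X^2=J$. Then $X,Y,W\in K$, contrary to our assumption. So $GJ=0$.

Finally, if $m=0$ and $W\in K$, the irreducible relation between $X$ and $Y$ is a Darboux polynomial of the planar system, and Lemma \ref{L1}(b) applies. We arrive at the following statement.

\begin{lemma}\label{L4}
Suppose that (\ref{P}) fails and that a solution has transcendence degree one over $K$.

(a) If $Q\not\equiv0$, the solution lies on the line $x=y=0$ or on the line $y=0$, $z=r$. The latter requires $\dot r+br=0$.

(b) If $\mu\not\equiv0$, then $x,y,z$ are algebraically dependent over $K_0$.

(c) If $\mu\equiv0$ and $W\in K$, then $W$ is constant.
\end{lemma}

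\section{Solvability of the general Lorenz system}\label{s7}

We use a wide notion of explicit solution, modelled on \cite{N88,U90}. A solution has a \emph{closed form} if, on some subdisc, there is a chain $K_0\subset K_1\subset\dots\subset K_N$ of differential fields of meromorphic functions with $x,y,z\in K_N$, in which each step is of one of three types.
\begin{itemize}
\item[(1)] $K_{l+1}$ is finitely generated over $K_l$, of transcendence degree at most one.
\item[(2)] $K_{l+1}$ is generated over $K_l$ by a solution vector of a homogeneous linear differential system over $K_l$.
\item[(3)] $K_{l+1}=K_l(P(T),P_T(T))$, where $T\in K_l$ is nonconstant and $P$ solves one of the six Painlev\'e equations with constant parameters in $K_l$.
\end{itemize}
Type (1) covers constants, algebraic operations, quadratures, exponentials and elliptic functions of known arguments. It also covers the solutions of all first-order algebraic differential equations, including every Abel equation.

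Assume that (\ref{P}) fails. Put $K_*=K_0$ if $\mu\not\equiv0$, and $K_*=K_0(W)$ if $\mu\equiv0$. Consider a solution in closed form that is not algebraic over $K_*$, and that does not have transcendence degree one over any differential field containing $K_*$. Adjoin $K_*$ to each field of the chain. Let $K$ be the last field over which the solution is not algebraic, and let $d\ge2$ be its transcendence degree over $K$.

The next step cannot be of type (1). Suppose that it is of type (2), generated by a vector $\psi$ with $\psi'=\mathcal M\psi$. Adjoin a matrix $\Psi$ of indeterminates with $\Psi'=\mathcal M\Psi$. The solution still has transcendence degree $d$ over $K(\Psi)$. The entries of $\Psi^{-1}\psi$ are constants, and adjoining them one at a time lowers this degree to zero in steps of at most one. It would pass through the value one, which is excluded.

The step is therefore of type (3). Hence $d=2$, and each of the fields $K(X,Y,W)$ and $K(P,P_T)$ has its generators algebraic over the other. The irreducible relation among $X,Y,W$ is a Darboux polynomial. If $\mu\not\equiv0$, Lemma \ref{L1} shows that (\ref{LM}) holds, that $Q\not\equiv0$, and that the value $\iota$ of $I$ is algebraic over $K$. We adjoin $\iota$ to $K$ and let $\Sigma$ be the surface $I=\iota$. If $\mu\equiv0$, we let $\Sigma$ be the surface $W=W_0$ containing the solution. In view of (\ref{I}), $\Sigma$ is either irreducible or has two components exchanged by the reflection. It is enough to treat the component containing the solution.

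We claim that almost all solutions on $\Sigma$ have a bounded number of branches. Choose a primitive element $\vartheta$ of $K(X,Y,W,P,P_T)$ over $K(X,Y,W)$, and express $P$ and $P_T$ rationally in $X,Y,W,\vartheta$. Consider the Painlev\'e system for $(P,P_T)$ and the monic equations of $X,Y,W$ over $K(P,P_T)$. After clearing denominators, these are polynomial identities modulo the equation of $\Sigma$ and the minimal polynomial of $\vartheta$. They therefore hold for any other solution on $\Sigma$, with a corresponding root $\vartheta$, provided that finitely many denominators and a discriminant are nonzero at its initial point. This excludes only a proper analytic subset of the component.

Shrink the disc so that the finitely many elements of $K$ involved are holomorphic, $T'\neq0$, and $T$ avoids the fixed singularities of the Painlev\'e equation. For each admissible solution, the corresponding $P(T)$ is meromorphic in this disc \cite{GLS02}. Thus $X,Y,W$ satisfy monic equations of fixed degrees with meromorphic coefficients, which proves the claim. This contradicts Lemma \ref{L2}, unless $\mu\equiv0$ and $W_0''\equiv0$.

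Call a solution \emph{generic} if $x,y,z$ are algebraically independent over $K_0$. Since $K_0$ is countable and the flow is locally biholomorphic, the initial points of the other solutions at a given time form a null set in $\mathbb{C}^3$. If $\mu\equiv0$, a generic solution has $W''\not\equiv0$ by (\ref{W2}). By Lemma \ref{L4}(b) and (c), the argument above applies to every generic solution, and so none has a closed form.

By Lemma \ref{L4}(a) and (c), the argument also applies to individual solutions when $Q\not\equiv0$ or $\mu\equiv0$. Only countably many solutions are algebraic over a given countable field $K_*$. Combining these facts with Lemmas \ref{L2} and \ref{L3}, we obtain the main result.

\begin{theorem}\label{T1}
Let $a,b,r$ be holomorphic in $\Delta$, with $a$ nowhere zero. The following statements about (\ref{lor}) are equivalent.
\begin{enumerate}
\item The coefficients satisfy (\ref{P}).
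\item The system has the Painlev\'e property.
\item Almost every solution has a closed form.
\item The initial points of the solutions in closed form are not a null set.
\end{enumerate}
When they hold, the general solution is that of Lemma \ref{L3}. Moreover:

(a) If the first equation of (\ref{P}) fails, at most countably many solutions off the two lines of Lemma \ref{L4} have a closed form.

(b) Let $b=2a+\dot a/a$, and fix an invariant surface $W=W_0$. All solutions on it have a closed form if $W_0''\equiv0$, and at most countably many do otherwise. With steps of types (1) and (2) alone, all are obtained if (\ref{rell}) holds for this surface, and at most countably many otherwise.
\end{theorem}

The last sentence uses only Lemma \ref{L1}(b) and the exclusion of steps (1) and (2), so it holds whether or not (\ref{P}) does.

\section{Discussion and Conclusion}\label{s8}

We have determined all analytic coefficients for which the general solution of the Lorenz system has a closed form. Together with
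\begin{equation}
\dot a=a(1-2a+\mu-\nu),\qquad \dot\rho=\chi-(2a-\mu)\rho,
\end{equation}
the conditions (\ref{P}) form an autonomous system of order five. The values of $a\neq0$, $\dot a$, $b$, $r$ and $\dot r$ at one instant can thus be chosen freely, and they determine exactly one solvable system. For example, the classical values $(a,b,r)=(10,8/3,28)$ with $\dot a=\dot r=0$ start a local variation of the coefficients that is integrated by $P_{VI}$. The equilibrium $(a,\mu,\nu)=(1/2,0,0)$ has eigenvalues $-1,-1/2,-1/2$. Hence an open set of solvable systems has $a,b>0$ for all $t\ge0$.

In the laser, $a$ and $b$ are ratios of decay rates and $r$ is the gain-to-loss ratio. If only $r$ varies, (\ref{P}) leaves exactly three families:
\begin{eqnarray}
(a,b)=(1/2,1),&\qquad& r=r_1e^{-t}+r_2e^{-3t/2},\nonumber\\
(a,b)=(1,2),&\qquad& r=\frac19+r_1e^{-2t}+r_2e^{-4t/3},\\
(a,b)=(1/3,0),&\qquad& r=r_1+r_2e^{-4t/3}.\nonumber
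\end{eqnarray}
Their constant members are Segur's three cases. In particular, no nonconstant periodic modulation of $r$ alone makes the system solvable. For constant $a$ and $b$, the first equation of (\ref{P}) reads $(b-2a)(b+3a-1)=0$. It fails throughout the bad-cavity range $a>b+1$, $b>0$, so Theorem \ref{T1}(a) applies there to every analytic $r(t)$.

Exceptional solutions cannot be ruled out altogether, since any nonvanishing analytic $x(t)$ is part of a solution for a suitable $r(t)$. Also, when $\mu\not\equiv0$ and the first equation of (\ref{P}) holds but another fails, we have shown only that the solutions in closed form make up a null set. Listing them in this case remains open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{L63} Lorenz E N 1963 \textit{J. Atmos. Sci.} \textbf{20} 130
\bibitem{H75} Haken H 1975 \textit{Phys. Lett.} A \textbf{53} 77
\bibitem{S82} Segur H 1982 Solitons and the inverse scattering transform \textit{Topics in Ocean Physics} ed A R Osborne and P Malanotte Rizzoli (Amsterdam: North-Holland) p 235
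\bibitem{TW81} Tabor M and Weiss J 1981 \textit{Phys. Rev.} A \textbf{24} 2157
\bibitem{YC04} Yee T-L and Conte R 2004 Another integrable case in the Lorenz model, arXiv:nlin/0402033
\bibitem{Sa07} Sasano Y 2007 Studies on the Lorenz model, arXiv:0710.1355
\bibitem{K83} Ku\'s M 1983 \textit{J. Phys. A: Math. Gen.} \textbf{16} L689
\bibitem{LZ02} Llibre J and Zhang X 2002 \textit{J. Math. Phys.} \textbf{43} 1622
\bibitem{SD02} Swinnerton-Dyer P 2002 \textit{Math. Proc. Camb. Phil. Soc.} \textbf{132} 385
\bibitem{Ku15} Kudryashov N A 2015 \textit{Regul. Chaotic Dyn.} \textbf{20} 123
\bibitem{BAB17} Bougoffa L, Al-Awfi S and Bougouffa S 2017 A complete and partial integrability technique of the Lorenz system, arXiv:1711.06563
\bibitem{BB14} Bougoffa L and Bougouffa S 2014 New parametric approach for the general Lorenz system \textit{Phys. Scr.} \textbf{89} 075203 (arXiv:1309.5807)
\bibitem{Ince} Ince E L 1956 \textit{Ordinary Differential Equations} (New York: Dover)
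\bibitem{ESC89} Euler N, Steeb W-H and Cyrus K 1989 \textit{J. Phys. A: Math. Gen.} \textbf{22} L195
\bibitem{O87} Okamoto K 1987 Studies on the Painlev\'e equations I \textit{Ann. Mat. Pura Appl.} \textbf{146} 337
\bibitem{D96} Dubrovin B 1996 Geometry of 2D topological field theories \textit{Lecture Notes in Mathematics} vol 1620 (Berlin: Springer) p 120
\bibitem{CS93} Cosgrove C M and Scoufis G 1993 \textit{Stud. Appl. Math.} \textbf{88} 25
\bibitem{GLS02} Gromak V I, Laine I and Shimomura S 2002 \textit{Painlev\'e Differential Equations in the Complex Plane} (Berlin: de Gruyter)
\bibitem{N88} Nishioka K 1988 \textit{Nagoya Math. J.} \textbf{109} 63
\bibitem{U90} Umemura H 1990 \textit{Nagoya Math. J.} \textbf{117} 125
\end{thebibliography}

\end{document}
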